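\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb, mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ve}{\operatorname{Vec}}
\newcommand{\Ch}{\operatorname{char}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\title[A short proof of finite bracket width]{A short proof that Lie algebras of vector fields have finite bracket width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrist and Regeta showed that, in characteristic different from $2$, every vector field on a smooth affine variety of dimension $n$ is a sum of $(n+1)^2$ Lie brackets. We derive their theorem, with the better bound $2n+2$, from one identity and the Nullstellensatz. In characteristic $0$, a further argument gives the optimal bound $2$.
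\end{abstract}

\maketitle

\section{Introduction}

The \emph{bracket width} of a Lie algebra $L$, introduced in \cite{DKR21}, is the least $m \leq \infty$ such that every $z \in [L,L]$ is a sum of at most $m$ brackets $[x_i,y_i]$ with $x_i, y_i \in L$. It equals one for finite-dimensional complex simple Lie algebras \cite{Bro63} and for smooth vector fields on a closed manifold of positive dimension \cite{Zen26}.

The Lie algebra $\Ve(X)$ of algebraic vector fields on a smooth affine variety $X$ behaves differently. Dubouloz, Kunyavski\u{\i} and Regeta \cite{DKR21} found curves on which one bracket is not enough, while Makedonskyi and Regeta \cite{MR23} showed that three are enough on curves with trivial tangent bundle. The bound $(n+1)^2$ for all $X$ of dimension $n$ is due to Andrist and Regeta \cite[Theorem~1.1]{AR26}. Over $\CC$, Bouaziz \cite{Bou26} has since proved that $\Ve(X)$ is finitely generated. By \cite[Lemma~1]{Rom16} this also makes the width finite, although it does not by itself bound the width in terms of $n$.

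The purpose of this note is to give a short proof of the theorem of Andrist and Regeta, in the following stronger form.

\begin{theorem}\label{mainthm}
Let $\KK$ be an algebraically closed field with $\Ch \KK \neq 2$, and let $X$ be a smooth affine variety of dimension $n$ over $\KK$. Then every vector field on $X$ is a sum of $2n+2$ brackets. In particular, $\Ve(X)$ has bracket width at most $(n+1)^2$.
\end{theorem}

We keep two ideas from \cite{AR26}: the use of a formula of Kaliman and Kutzschebauch \cite{KK08}, and an induction on the dimension of a closed subset. In \cite{AR26} the formula yields the multiples of a single vector field. That field is then completed to a local frame by taking brackets with $n-1$ auxiliary fields whose $1$-jets are prescribed, and the frames are combined by means of Nakayama's lemma. We observe that the formula can instead be solved for one of its two vector fields. Two brackets then reach all directions at once, so the auxiliary fields, the interpolation of jets, the frames and Nakayama's lemma are no longer needed. Manipulations of this kind are familiar from the study of ideals in Lie algebras of vector fields, see \cite{Gra78, Jor86, BF18}, and we claim novelty only for the application.

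The proof of Theorem~\ref{mainthm} is contained in Section~\ref{sec-main}. Section~\ref{sec-zero} is a supplement, in which we combine the same identity with a general position argument to remove the dependence on $n$ in characteristic $0$.

\begin{theorem}\label{thm-two}
If moreover $\Ch \KK = 0$, then there are $\delta \in \Ve(X)$ and $h \in \KK[X]$ such that
\[
\Ve(X) = [\delta, \Ve(X)] + [h\delta, \Ve(X)].
\]
In particular, $\Ve(X)$ has bracket width at most $2$.
\end{theorem}

For plane curves, a decomposition of this form was obtained in \cite[proof of Theorem~A]{MR23}. The bound $2$ is attained, see Example~\ref{ex-sharp}. We leave the following open.

\begin{question}
Does Theorem~\ref{thm-two} hold in every odd characteristic?
\end{question}

\section{Arbitrary smooth affine varieties}\label{sec-main}

A smooth variety is the disjoint union of its irreducible components, which can be treated separately, and a point carries no non-zero vector field. We therefore assume from now on that $X$ is irreducible and $n \geq 1$. In this section, smoothness is used only through the standard fact that every tangent vector of $X$ is the value of a global vector field.

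\begin{lemma}\label{lem-identity}
Let $\delta, \xi \in \Ve(X)$ and $h \in \KK[X]$. Then
\[
\delta(h)^2 \, \xi = [\delta, h\eta] - [h\delta, \eta],
\quad \text{where } \eta := \delta(h)\,\xi - \tfrac{1}{2}\,\xi(h)\,\delta .
\]
\end{lemma}

\begin{proof}
For any vector field $\eta$, the Leibniz rule gives $[\delta, h\eta] = h[\delta,\eta] + \delta(h)\eta$ and $[h\delta,\eta] = h[\delta,\eta] - \eta(h)\delta$. Subtracting, we get the Kaliman--Kutzschebauch formula
\begin{equation}\label{KK}
\tag{KK}
[\delta, h\eta] - [h\delta, \eta] = \delta(h)\,\eta + \eta(h)\,\delta .
\end{equation}
Our choice of $\eta$ satisfies $\eta(h) = \frac12 \delta(h)\xi(h)$, so the right-hand side equals
\[
\delta(h)^2\,\xi - \tfrac12\,\delta(h)\xi(h)\,\delta + \tfrac12\,\delta(h)\xi(h)\,\delta = \delta(h)^2\,\xi . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem-cover}
There are $\delta_0, \dots, \delta_n \in \Ve(X)$ and $h_0, \dots, h_n \in \KK[X]$ such that the functions $\delta_0(h_0), \dots, \delta_n(h_n)$ have no common zero.
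\end{lemma}

\begin{proof}
Suppose that $\delta_i$ and $h_i$ have been chosen for $i < j$, and let $Z_j$ be the common zero set of these $\delta_i(h_i)$; thus $Z_0 = X$. Take a finite set $S \subset Z_j$ meeting every irreducible component of $Z_j$.

For each $p \in S$, the vector fields vanishing at $p$ form a proper subspace of $\Ve(X)$. A vector space over an infinite field is not a finite union of proper subspaces, so some $\delta_j$ vanishes at no point of $S$. For each $p \in S$, the functions $h$ with $\delta_j(h)(p) = 0$ then form a proper subspace of $\KK[X]$. Hence there is also an $h_j$ such that $\delta_j(h_j)$ vanishes at no point of $S$. It follows that $Z_{j+1}$ is empty or has smaller dimension than $Z_j$. Thus $Z_{n+1} = \emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Lemma~\ref{lem-cover} and the Nullstellensatz, there are $a_0, \dots, a_n \in \KK[X]$ with $\sum_j a_j \, \delta_j(h_j)^2 = 1$. For every $\xi \in \Ve(X)$ we get
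\[
\xi = \sum_{j=0}^{n} \delta_j(h_j)^2 \, (a_j \xi),
\]
and each of the $n+1$ terms is a sum of two brackets by Lemma~\ref{lem-identity}. Finally, $2(n+1) \leq (n+1)^2$ because $n \geq 1$.
\end{proof}

\section{Varieties in characteristic $0$}\label{sec-zero}

Assume now that $\Ch \KK = 0$, and write $L := \Ve(X)$. Given $\delta \in L$ and $h \in \KK[X]$, we put $h^{(k)} := \delta^k(h)$ for $k \geq 0$. The first lemma says that \eqref{KK} can be applied to all these derivatives without using more brackets. The Jacobi identity enters as in \cite[Lemma~1]{Rom16}.

\begin{lemma}\label{lem-module}
Let $N$ be the $\KK$-span of the vector fields
\begin{equation}\label{eq-gens}
h^{(k+1)}\,\eta + \eta(h^{(k)})\,\delta, \qquad k \geq 0, \; \eta \in L .
\end{equation}
Then $N$ is a $\KK[X]$-submodule of $L$, and for all $k \geq 1$ we have
\[
(h^{(k)})^2 L \subset N \subset [\delta, L] + [h\delta, L].
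\]
\end{lemma}

\begin{proof}
The expression \eqref{eq-gens} is $\KK[X]$-linear in $\eta$, so $N$ is a submodule. By \eqref{KK} this expression equals $[\delta, h^{(k)}\eta] - [h^{(k)}\delta, \eta]$, so Lemma~\ref{lem-identity} gives the first inclusion. Since $h^{(k+1)}\delta = [\delta, h^{(k)}\delta]$, we have
\[
[h^{(k+1)}\delta, \eta] = [\delta, [h^{(k)}\delta, \eta]] - [h^{(k)}\delta, [\delta, \eta]] .
\]
By induction, $[h^{(k)}\delta, L] \subset [\delta, L] + [h\delta, L]$ for all $k \geq 0$. This gives the second inclusion.
\end{proof}

Let $\mm_p$ be the maximal ideal of $p \in X$. The \emph{linear part} of a vector field vanishing at $p$ is its class in $\mm_p L/\mm_p^2 L \cong \End(T_pX)$, that is, its Jacobian matrix in local coordinates. If $\delta$ vanishes at $p$ with linear part $A_p$, then
\begin{equation}\label{eq-linear}
d_p h^{(k)} = d_p h \circ A_p^k
\qquad \text{and} \qquad
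[\delta, \eta]_p = -A_p \eta_p \quad \text{for } \eta \in L .
\end{equation}
We choose $\delta$ and $h$ in general position. This is in the spirit of Gromov's theorem that generic underdetermined linear differential operators are right invertible \cite[2.3.8]{Gro86}, which we do not use.

\begin{lemma}\label{lem-general}
There are $\delta \in L$ with finite zero set $Z$ and $h \in \KK[X]$ such that
\begin{enumerate}
\item the functions $h^{(1)}, \dots, h^{(n+1)}$ have no common zero outside $Z$;
\item for every $p \in Z$, the linear part $A_p$ of $\delta$ is invertible, and the differentials $d_p h^{(k)}$, $k \geq 0$, span $T_p^*X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply the usual dimension count twice. Let $U \subset X$ be open, let $E$ be a finite-dimensional vector space, and let $B \subset U \times E$ be a closed subset whose fibres over $U$ have codimension at least $n+1$ in $E$. Then $\dim B < \dim E$, so a general element of $E$ is not in the projection of $B$.

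Fix a closed embedding of $X$ into an affine space, and let $P_d \subset \KK[X]$ consist of the restrictions of the polynomials of degree at most $d$. Choose generators $\xi_1, \dots, \xi_r$ of the $\KK[X]$-module $L$ and put $E := \sum_i P_1 \xi_i$. Let $B \subset X \times E$ be the set of pairs $(p,\delta)$ such that $\delta_p = 0$ and $A_p$ is singular or has a repeated eigenvalue. In local coordinates, $B$ is cut out by the $n$ components of $\delta$ and by the product of the determinant and the discriminant of its Jacobian matrix, so it is closed. Since $E$ maps onto $L/\mm_p^2 L$ for every $p$, the fibres of $B$ have codimension $n+1$. We can therefore fix $\delta \in E$ such that $A_p$ has $n$ distinct non-zero eigenvalues at every zero $p$ of $\delta$. Such zeros are isolated, so $Z$ is finite.

For $p \notin Z$, choose $t \in P_1$ with $t(p) = 0$ and $\delta(t)(p) = 1$. Then $\delta^k(t^j)(p)$ equals $0$ for $k < j$ and $j! \neq 0$ for $k = j$. Hence the linear map
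\[
P_{n+1} \to \KK^{n+1}, \qquad h \mapsto \bigl(h^{(1)}(p), \dots, h^{(n+1)}(p)\bigr),
\]
is surjective. The dimension count on $(X \setminus Z) \times P_{n+1}$ shows that a general $h \in P_{n+1}$ satisfies (1). At each of the finitely many $p \in Z$, the differential $d_p h$ of a general $h \in P_{n+1}$ is non-zero on all $n$ eigenlines of $A_p$. Now \eqref{eq-linear} and the Vandermonde determinant give (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
Take $\delta$, $h$ and $Z$ from Lemma~\ref{lem-general} and $N$ from Lemma~\ref{lem-module}. Let $M \subset L$ be the submodule of vector fields vanishing on $Z$. Since $\delta$ and $h^{(k+1)} = \delta(h^{(k)})$ vanish on $Z$, we have $N \subset M$. We show that $N = M$ by localizing at each point $p \in X$.

If $p \notin Z$, then some $h^{(k)}$ with $k \geq 1$ is a unit at $p$, and $N$ contains $(h^{(k)})^2 L$. So $N$, $M$ and $L$ have the same localization.

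If $p \in Z$, then the linear part of the field \eqref{eq-gens} at $p$ is
\[
\Phi(C) := \bigl(C + \tr(C) \id\bigr) \circ A_p,
\quad \text{where } C := \eta_p \otimes d_p h^{(k)} \in \End(T_pX).
\]
These endomorphisms $C$ span $\End(T_pX)$ by Lemma~\ref{lem-general}(2). The linear map $\Phi$ of $\End(T_pX)$ is injective, hence bijective, because $A_p$ is invertible and $C + \tr(C)\id$ has trace $(n+1)\tr(C)$. Thus $N$ maps onto $\mm_p L/\mm_p^2 L \cong M/\mm_p M$. By Nakayama's lemma, $N$ and $M$ have the same localization at $p$.

Now let $\xi \in L$. As $Z$ is finite, there is $\eta \in L$ with $\eta_p = -A_p^{-1}\xi_p$ for all $p \in Z$. By \eqref{eq-linear} and Lemma~\ref{lem-module},
\[
\xi - [\delta, \eta] \in M = N \subset [\delta, L] + [h\delta, L]. \qedhere
\]
\end{proof}

\begin{example}\label{ex-sharp}
By \cite[Theorem~A]{DKR21}, the bracket width exceeds one for every non-rational irreducible smooth affine curve with trivial tangent bundle and a single place at infinity, such as $y^2 = x^3 - x$. Theorem~\ref{thm-two} shows that it is exactly $2$ for all these curves.
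\end{example}

\begin{example}
The bounds obtained in \cite[Section~3]{AR26} are $m^2+m$ for $\mathrm{SL}_m(\KK)$, $3$ for $\mathrm{SL}_2(\KK)$, and $7$ for the Koras--Russell cubic threefold. By Theorem~\ref{thm-two}, each of them can be replaced by $2$.
\end{example}

\end{document}
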